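\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\ddb}{i\partial\bar{\partial}}
\newcommand{\ddbZ}{i\partial_Z\bar{\partial}_Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tomega}{\widetilde{\omega}}
\newcommand{\ee}{\mathbf{e}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Curvature of the K\"ahler--Einstein metric]{On the curvature of the K\"ahler--Einstein metric on Teichm\"uller space}
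\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cT_{g,n}$ be the Teichm\"uller space of Riemann surfaces of genus $g$ with $n$ punctures. It carries a unique complete K\"ahler--Einstein metric of Ricci curvature $-1$. We prove that this metric is not nonpositively curved when $g\geq 2$ and $2g+n\geq 12$, and so in particular for closed surfaces of genus at least $6$: its holomorphic bisectional curvature and its sectional curvature take positive values. The proof rests on a numerical obstruction for pairs $(X,D)$ with $K_X+D$ ample. If the complete K\"ahler--Einstein metric of $X\setminus D$ has nonpositive bisectional curvature near a component $Z$ of $D$, then the slope of the conormal bundle of $Z$ cannot increase under restriction to a divisor of $Z$. Hodge integrals in genus two violate this inequality.
\end{abstract}
\maketitle

\section{Statements of the main results}\label{sec:intro}

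\subsection{The K\"ahler--Einstein metric on Teichm\"uller space}
For $2g-2+n>0$, we write $\cT_{g,n}$ for the Teichm\"uller space of surfaces of type $(g,n)$, $\cM_{g,n}$ for the moduli stack, and $\Mbar_{g,n}$ for its Deligne--Mumford compactification. The Bers embedding realizes $\cT_{g,n}$ as a bounded pseudoconvex domain. By the work of Cheng--Yau and Mok--Yau \cite{CY,MY}, there is therefore a unique complete K\"ahler metric $\omega_{g,n}$ on $\cT_{g,n}$ with
$$
\Ric(\omega_{g,n})=-\omega_{g,n}.
$$
It is invariant under the mapping class group. In dimension one it is a multiple of the hyperbolic metric.

The Weil--Petersson metric is negatively curved but incomplete, and the Teichm\"uller metric is complete but, in higher dimension, not Riemannian. The metric $\omega_{g,n}$ is canonical, complete, and has negative Ricci curvature, so it is natural to ask whether it is nonpositively curved. We answer this question in the negative.

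\begin{Theorem}\label{th:main}
Assume that $g\geq 2$ and $2g+n\geq 12$. Then the holomorphic bisectional curvature of $\omega_{g,n}$ takes positive values. More precisely, it takes values larger than a constant $c>0$ which does not depend on $(g,n)$.
\end{Theorem}

A bisectional curvature is a combination of two sectional curvatures with nonnegative coefficients. Hence we get

\begin{Corollary}\label{cor:sectional}
For the same pairs $(g,n)$, the metric $\omega_{g,n}$ has planes of positive sectional curvature. In particular, for $g\geq 6$ the K\"ahler--Einstein metric on the Teichm\"uller space of closed surfaces of genus $g$ is not ${\rm CAT}(0)$.
\end{Corollary}

Our result leaves out genus $0$, genus $1$, and twenty pairs $(g,n)$ with $2\leq g\leq 5$. It makes no assertion about the holomorphic sectional curvature.

\subsection{A numerical obstruction to nonpositive curvature}
Let $X$ be a complex projective manifold and $D$ a simple normal crossing divisor such that $L=K_X+D$ is ample. Then $X\setminus D$ has a unique complete K\"ahler metric $\omega$ with $\Ric(\omega)=-\omega$ (see \cite{Ko,TY}). For a subvariety $Y\subset X$ of dimension $d\geq 1$ and a divisor class $A$, define the slope
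$$
\mu_Y(A):=d\cdot\frac{A\cdot L^{d-1}\cdot [Y]}{L^d\cdot [Y]}.
$$
Theorem~\ref{th:main} will be deduced from a local version (Theorem~\ref{th:local}) of the following

\begin{Theorem}\label{th:slope}
Assume that $\dim X\geq 3$, and let $Z$ be a component of $D$. If $\omega$ has nonpositive holomorphic bisectional curvature near $Z$, then
\begin{equation}\label{eq:slope}
\mu_E(-Z)\leq \mu_Z(-Z)
\end{equation}
for every prime divisor $E$ of $Z$.
\end{Theorem}

\subsection{Context and related works}
Tromba \cite{Tr} and Wolpert \cite{Wo} proved that the Weil--Petersson metric has negative sectional curvature. Masur \cite{Ma} showed that the Teichm\"uller metric is not negatively curved in the sense of Busemann, and McMullen \cite{Mc} constructed a K\"ahler hyperbolic metric equivalent to it. The main results on $\omega_{g,n}$ are due to Liu, Sun and Yau \cite{LSY1,LSY2}: it is equivalent to the Teichm\"uller metric, it has Poincar\'e growth along the boundary of $\Mbar_{g,n}$, and its curvature is bounded. Brock and Farb \cite{BF} excluded complete metrics of pinched negative curvature on $\cM_{g,n}$ in dimension at least two. Their obstruction comes from coarse geometry and does not rule out nonpositive curvature. To our knowledge, no positive sectional or bisectional curvature of $\omega_{g,n}$ was known for any $(g,n)$. K\"ahler--Einstein metrics that are negatively curved without being locally symmetric do exist, as shown by Bland \cite{Bl} and by Guenancia and Hamenst\"adt \cite{GH}.

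For a smooth divisor $D$, the asymptotics of $\omega$ were studied by Schumacher \cite{Sch}, Wu \cite{Wu}, and Rochon and Zhang \cite{RZ}. The convergence to a product in Lemma~\ref{lm:inherit} and the decay estimate in Lemma~\ref{lm:decay} follow ideas from these works. In our situation $Z$ meets other components of $D$, and the obstruction is found along such an intersection. We use the maximum principle and a weak limit in place of an asymptotic expansion. Inequality \eqref{eq:slope} is similar in form to the constraint found by Auvray \cite{Au} for metrics of Poincar\'e type with constant scalar curvature, which compares the mean scalar curvature of a pair with that of a boundary component. The computation of intersection numbers by curvature forms of Poincar\'e growth goes back to Mumford \cite{Mu}.

\subsection{Outline of the proof of Theorem~\ref{th:main}}
Near a boundary divisor $Z=\{q=0\}$, the metric is close to the product of a hyperbolic cusp with the K\"ahler--Einstein metric $\omega_Z$ of the open part of $Z$. The mixed curvatures of this product vanish, so their sign for $\omega$ depends on a correction of order $1/t$, where $t\approx-\log|q|^2$.

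If the bisectional curvature is nonpositive, then $\log|q\partial_q|^2$ is plurisubharmonic. We multiply its Levi form by $t$, restrict it to the directions of $Z$, and pass to a limit. This gives a semipositive form $\alpha$ which represents the conormal class of $Z$. The Einstein equation forces $\alpha$ to have constant trace with respect to $\omega_Z$, and integration shows that this constant is $\mu_Z(-Z)$. The trace of a semipositive form cannot increase under restriction to a hyperplane, which leads to \eqref{eq:slope}. These steps are carried out in \S\ref{sec:slope}.

In \S\ref{sec:main} we take for $Z$ a copy of $\Mbar_{2,7}$ in the boundary of $\Mbar_{2,8}$, and for $E$ a copy of $\Mbar_{2,6}$. The two slopes are computed in \S\ref{sec:numbers}, and they violate \eqref{eq:slope}. The other pairs $(g,n)$ follow by degeneration.

\section{Metrics of Poincar\'e type}\label{sec:poincare}

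Throughout the paper, K\"ahler--Einstein means $\Ric(\omega)=-\omega$. In dimension $d$ this reads $\omega=\ddb\log\omega^d$, where the logarithm is that of the density in holomorphic coordinates.

\subsection{Quasi-charts}
Let $D$ be a normal crossing divisor in a complex manifold. A chart $(z_1,\dots,z_d)$ onto a small polydisc is \emph{adapted} if $D=\{z_1\cdots z_k=0\}$. Its \emph{model metric} is
$$
\sum_{j\leq k}\frac{i\,dz_j\wedge d\bar z_j}{|z_j|^2(\log|z_j|^2)^2}+\sum_{j>k}i\,dz_j\wedge d\bar z_j .
$$
A \emph{quasi-chart} is obtained by substituting
$$
z_j=\exp(i\theta_j+iT_jw_j),\qquad |w_j-i|<\tfrac12,\qquad j\leq k,
$$
with $\theta_j\in\R$ and $T_j$ large, and keeping the other coordinates. In a quasi-chart the model metric does not depend on $\theta_j$ and $T_j$, and $-\log|z_j|^2$ is comparable to $T_j$. We always cover the compact set under consideration by finitely many adapted charts, and shrink them when needed.

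A metric on the complement of $D$ is \emph{of Poincar\'e type} if it is uniformly equivalent to the model metrics and each derivative of its coefficients is bounded uniformly over all quasi-charts. This property is preserved by the coverings $z_j\mapsto z_j^{k_j}$, $j\leq k$.

For a K\"ahler--Einstein metric, the bounds on the derivatives follow from the uniform equivalence. Indeed, in a quasi-chart $\phi=\log\det(g_{j\bar l})$ is bounded and solves $\det(\phi_{j\bar l})=e^{\phi}$, with $(\phi_{j\bar l})$ uniformly equivalent to the identity. One then applies the interior $C^{2,\alpha}$ estimate \cite{Wa} and the Schauder estimates. In particular, the following metrics are of Poincar\'e type:
\begin{itemize}
\item the complete K\"ahler--Einstein metric of $X\setminus D$, for $X$ projective, $D$ with simple normal crossings and $K_X+D$ ample \cite{Ko,TY};
\item the metric $\omega_{g,n}$, in the Kuranishi charts of $\Mbar_{g,n}$ \cite{LSY1,LSY2}.
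\end{itemize}

\subsection{Curvature integrals and intersection numbers}\label{subsec:integrals}
Let $Z$ be a connected projective manifold of dimension $m$, and $B\subset Z$ a normal crossing divisor. Put $Z^\circ=Z\setminus B$ and $L=K_Z+B$, and assume that $Z^\circ$ carries a K\"ahler--Einstein metric $\omega_Z$ of Poincar\'e type. This metric is complete and has finite volume, and every smooth form on $Z$ is bounded with respect to it.

Let $s_B$ be a section defining $B$. Choose a Hermitian metric with $|s_B|^2<e^{-1}$, and set
$$
\rho:=\log(-\log|s_B|^2).
$$
The function $\rho$ is positive and proper on $Z^\circ$. In the model metric $\partial\log|z_j|^2$ has norm $-\log|z_j|^2$, so the forms $d\rho$ and $\ddb\rho$ are bounded.

\begin{Lemma}\label{lm:stokes}\hfill
\begin{itemize}
\item[a)] If a smooth $(2m-1)$-form $\beta$ on $Z^\circ$ and $d\beta$ are bounded, then $\int_{Z^\circ}d\beta=0$.
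\item[b)] Bounded harmonic functions on $Z^\circ$ are constant.
\item[c)] For every smooth closed $(2m-2k)$-form $\Xi$ on $Z$, we have $\int_{Z^\circ}\omega_Z^k\wedge\Xi=(2\pi)^k\,L^k\cdot[\Xi]$.
\end{itemize}
\end{Lemma}
\begin{proof}
Let $\chi:\R\to[0,1]$ be smooth, compactly supported and equal to $1$ near $0$. The functions $\chi_j=\chi(\rho/j)$ have compact support, tend to $1$, and satisfy $|d\chi_j|\leq C/j$. As the volume is finite, Stokes' formula for $\chi_j\beta$ gives a). For a harmonic function $F$ we have $\int\chi_j^2|dF|^2\leq 4\int F^2|d\chi_j|^2$, which gives b).

For c), let $\Omega$ be a smooth volume form on $Z$ divided by $|s_B|^2$. Then $\theta=\ddb\log\Omega$ extends to a smooth form in the class $2\pi c_1(L)$, and $\omega_Z=\theta+\ddb\varphi$ with $\varphi=\log(\omega_Z^m/\Omega)$. In an adapted chart, $\varphi+2\sum_{j}\log(-\log|z_j|^2)$ has bounded derivatives in the quasi-charts, the sum being over the branches of $B$. Hence $d\varphi$ is bounded, and a) allows us to replace $\omega_Z$ by $\theta$, one factor at a time.
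\end{proof}

\subsection{Passing to subsurfaces}

\begin{Lemma}\label{lm:inherit}
Suppose that a surface of type $(g,n)$ contains a multicurve with a complementary component of type $(g',n')$. If the bisectional curvature of $\omega_{g',n'}$ takes a value larger than $c$, then so does that of $\omega_{g,n}$.
\end{Lemma}
\begin{proof}
Let $k$ be the number of curves. Let $\cT$ be the product of the Teichm\"uller spaces of the complementary components, and $\omega_\cT$ the product of their K\"ahler--Einstein metrics.

Fix a finite cover of $\Mbar_{g,n}$ by adapted Kuranishi charts. A point of $\cT$ defines a stable curve with $k$ labelled nodes, and this curve occurs in one of the charts. Write the coordinates of that chart as $(q_1,\dots,q_k,z)$, where $q_e=0$ is the locus along which the $e$-th node persists. A neighborhood $V$ of the given point of $\cT$ is then identified with an open subset of $\{q=0\}$, and $z$ is an adapted chart for the compactification of the corresponding product of moduli spaces. We cover $\cT$ by countably many such sets $V$.

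Let $\Hb$ be the upper half plane. On a given compact subset of $\Hb^k\times V$ and for $T$ large, define
$$
F_T(w,z)=(e^{iTw_1},\dots,e^{iTw_k},z).
$$
Since $\omega_{g,n}$ and $\omega_\cT$ are of Poincar\'e type, the metrics $F_T^*\omega_{g,n}$ are locally bounded in $C^\infty$ and equivalent to $\omega_{\Hb^k}+\omega_\cT$. The constant of equivalence is independent of $T$, of $V$ and of the compact subset, because only finitely many charts are involved. Along some sequence $T\to\infty$ they converge, for every $V$, to a K\"ahler--Einstein metric on $\Hb^k\times V$.

Near a point of an overlap, the change of coordinates has the form $q'_e=q_eu_e(q,z)$, $z'=z'(q,z)$. Here $u_e$ is a unit, and $z'(0,z)$ is the change of coordinates on $\cT$. It lifts to $w'_e=w_e+(\log u_e)/(iT)$, and the lifted map converges locally in $C^\infty$ to the identity of $\Hb^k\times\cT$. The limits therefore glue to a K\"ahler--Einstein metric on $\Hb^k\times\cT$, which is complete by the uniform equivalence. By the uniqueness of complete K\"ahler--Einstein metrics \cite{CY,MY}, it is the product metric. One of its factors is $\omega_{g',n'}$, and the lemma follows from the convergence of the curvature tensors.
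\end{proof}

\section{Proof of Theorem~\ref{th:slope}}\label{sec:slope}

We will prove the following local statement.

\begin{Theorem}\label{th:local}
Let $X$ be a complex manifold of dimension $m+1\geq 3$, $D\subset X$ a normal crossing divisor, and $Z$ a smooth projective component of $D$ with normal bundle $N$. Put
$$
B=(D-Z)|_Z,\qquad Z^\circ=Z\setminus B,\qquad L=K_Z+B,\qquad \psi=c_1(N^*).
$$
Let $\omega$ be a K\"ahler--Einstein metric on $X\setminus D$ which is of Poincar\'e type near $Z$, and assume that $Z^\circ$ has a K\"ahler--Einstein metric $\omega_Z$ of Poincar\'e type. If $\omega$ has nonpositive bisectional curvature near $Z$, then every effective divisor $E$ on $Z$ satisfies
\begin{equation}\label{eq:local}
(m-1)\,\psi\cdot L^{m-2}\cdot E\;\leq\;\mu\, L^{m-1}\cdot E,\qquad\text{where}\quad \mu=m\,\frac{\psi\cdot L^{m-1}}{L^m}.
\end{equation}
\end{Theorem}

This implies Theorem~\ref{th:slope}. Indeed, in that setting $K_Z+B=(K_X+D)|_Z$ is ample, so $\omega_Z$ exists, and $\psi=-Z|_Z$. We keep the hypotheses of Theorem~\ref{th:local} until the end of this section.

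\subsection{Transfer to the normal bundle}
Let $\pi:N\to Z$ be the projection, and fix a smooth Hermitian metric on $N$. Define $t=-\log|\cdot|^2$ outside the zero section. Then
$$
\ddb t=-\pi^*\gamma,
$$
where $\gamma$ is a smooth closed form on $Z$ in the class $2\pi\psi$. We will omit $\pi^*$ from the notation, and work on
$$
N^\circ=\pi^{-1}(Z^\circ)\cap\{t_0\leq t<\infty\}
$$
for a large constant $t_0$.

We write an adapted chart along $Z$ as $(q,z_1,\dots,z_m)$, with $Z=\{q=0\}$ and $B=\{z_1\cdots z_k=0\}$. The frame $\partial_q$ gives coordinates $(q,z)$ on $N$ as well, and so a local biholomorphism $\iota$ from $X$ to $N$. In a quasi-chart we write $q=\exp(i\theta_0+iT_0w_0)$, so that $t$ is comparable to $T_0$. Let $\ee=q\partial_q$ be the Euler vector field of $N$.

We say that a function or a tensor is $O(t^{-a})$ if it is bounded by a constant times $t^{-a}$ \emph{together with each of its derivatives}, uniformly over all quasi-charts. The notation $O(t^{-\infty})$ means that this holds for every $a$. For example, a smooth function that vanishes on $\{q=0\}$ is $O(t^{-\infty})$, since $|q|$ is comparable to $e^{-t/2}$.

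Our reference is the Hermitian metric
$$
\omega_0:=\omega_Z+\frac{2}{t^2}\,i\partial t\wedge\db t
$$
on $N^\circ$. It is of Poincar\'e type. The line spanned by $\ee$ is orthogonal to the \emph{horizontal space} $\ker\partial t$, which $\pi$ maps isometrically onto $T^{1,0}Z$. Since $\omega_0^{m+1}=2(m+1)\,\omega_Z^m\wedge i\,dq\wedge d\bar q/(|q|^2t^2)$, we have
\begin{equation}\label{eq:ric0}
\ddb\log\omega_0^{m+1}=\omega_Z-2\ddb\log t=\omega_0+\frac{2\gamma}{t}.
\end{equation}

\begin{Lemma}\label{lm:transfer}
There is a Hermitian metric $\tomega$ of Poincar\'e type on $N^\circ$ such that
\begin{equation}\label{eq:transfer}
\ddb\log\tomega^{m+1}=\tomega+O(t^{-\infty})\qquad\text{and}\qquad \ddb\log|\ee|^2_{\tomega}\geq -Ct^{-2}\omega_0 .
\end{equation}
\end{Lemma}
\begin{proof}
Patch the local vector fields $q\partial_q$ on $X$ by a partition of unity near $Z$. In any adapted chart, the resulting field has the form
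$$
V=(1+a_0)\,q\partial_q+\sum_{j\leq k}a_jz_j\partial_{z_j}+\sum_{j>k}a_j\partial_{z_j},
$$
where the $a_j$ are smooth and vanish on $Z$. Thus the real field $V+\bar V$ vanishes on $Z$ and induces the Euler field on its normal bundle. By the linearization theorem for such fields \cite[\S2]{BLM}, there is a diffeomorphism $\Phi$ from a neighborhood of $Z$ in $X$ to a neighborhood of the zero section in $N$ which is the identity on $Z$ and on its normal bundle, and which carries $V+\bar V$ to $\ee+\bar\ee$.

For $0\leq\lambda\leq1$ put $\lambda\cdot x=\Phi^{-1}(\lambda\Phi(x))$, and let
$$
b_j(x)=-\int_0^1a_j(\lambda\cdot x)\,\frac{d\lambda}{\lambda}.
$$
These functions are smooth and vanish on $Z$. The coordinates of $\Phi(x)$ are $\lim_{\lambda\to0}q(\lambda\cdot x)/\lambda$ and $z_j(0\cdot x)$. Integrating along the flow, we find
$$
\Phi(q,z)=(qe^{b_0},\,z_1e^{b_1},\dots,z_ke^{b_k},\,z_{k+1}+b_{k+1},\dots,z_m+b_m).
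$$
In a quasi-chart, $\Phi$ therefore differs from $\iota$ by $O(t^{-\infty})$. As $\omega$ is of Poincar\'e type, it follows that $\Phi_*\omega=\iota_*\omega+O(t^{-\infty})$.

Let $\tomega$ be the $(1,1)$-part of $\Phi_*\omega$. It is globally defined on $N^\circ$, and $\tomega=\iota_*\omega+O(t^{-\infty})$ in every quasi-chart. The metric $\iota_*\omega$ is K\"ahler--Einstein, which gives the first assertion. It has nonpositive bisectional curvature, so the logarithm of the norm of a nonvanishing holomorphic vector field is plurisubharmonic. Applying this to $\partial_{w_0}=iT_0\ee$ gives the second assertion.
\end{proof}

\subsection{Decay of the potential}
Define $u:=\log(\tomega^{m+1}/\omega_0^{m+1})$. Then $u=O(1)$, and by \eqref{eq:ric0} and \eqref{eq:transfer},
\begin{equation}\label{eq:xi}
\xi:=\tomega-\omega_0=\frac{2\gamma}{t}+\ddb u+O(t^{-\infty}).
\end{equation}

\begin{Lemma}\label{lm:decay}
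We have $u=O(t^{-3/4})$.
\end{Lemma}
\begin{proof}
For a real $(1,1)$-form $\beta$ put $\Lambda\beta=\int_0^1\tr_{\omega_0+s\xi}\beta\,ds$, and let $\Delta'=\Lambda\circ\ddb$. In the quasi-charts this operator is uniformly elliptic and its coefficients are $O(1)$. By the definition of $u$ we have $u=\Lambda\xi$, hence
\begin{equation}\label{eq:linear}
\Delta'u-u=O(t^{-1}).
\end{equation}
Consider the bounded function $a=\Lambda(2t^{-2}i\partial t\wedge\db t)$. For $0<\delta<1$,
$$
(\Delta'-1)\,t^{-\delta}=\Big(\frac{\delta(\delta+1)}{2}\,a-1+O(t^{-1})\Big)\,t^{-\delta}.
$$
We claim that $u=O(t^{-\delta})$ whenever
\begin{equation}\label{eq:delta}
\delta(\delta+1)\cdot\lim_{T\to\infty}\,\sup_{\{t\geq T\}}a<2 .
\end{equation}
Under this condition there are $t_1\geq t_0$ and $c_1>0$ with $(\Delta'-1)t^{-\delta}\leq-c_1t^{-\delta}$ on $\{t\geq t_1\}$. For $A$ large, the bounded functions $G=\pm u-At^{-\delta}$ then satisfy $\Delta'G\geq G$ on $\{t\geq t_1\}$, and $G\leq0$ on $\{t=t_1\}$.

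The function $\varrho=\rho+\log t$ is positive and proper on $\{t\geq t_1\}$, and $\Delta'\varrho\leq C$. For $\varepsilon>0$, the function $G-\varepsilon\varrho$ therefore attains its maximum. If this maximum is positive, it is attained at an interior point, where $G\leq\Delta'G\leq\varepsilon C$. In all cases $G-\varepsilon\varrho\leq\varepsilon C$. Letting $\varepsilon\to0$ we get $|u|\leq At^{-\delta}$. The Schauder estimates for \eqref{eq:linear} give the same decay for all derivatives, which proves the claim.

Condition \eqref{eq:delta} holds for some small $\delta>0$. For this $\delta$, \eqref{eq:xi} gives $\xi=O(t^{-\delta})$, so $a\to1$ uniformly as $t\to\infty$. Since $\frac34\cdot\frac74<2$, condition \eqref{eq:delta} then holds for $\delta=3/4$.
\end{proof}

Let $v$ be the average of $u$ under the circle action on $N$. In a quasi-chart, the rotation of angle $\theta$ is the translation $w_0\mapsto w_0+\theta/T_0$. Lemma~\ref{lm:decay} therefore gives
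\begin{equation}\label{eq:average}
v=O(t^{-3/4}),\qquad u-v=O(t^{-7/4}).
\end{equation}
We view circle invariant functions as functions of $(t,z)\in[t_0,\infty)\times Z^\circ$, and we put $r=\log t$. In a quasi-chart, $t=2T_0\operatorname{Im}w_0$ up to a smooth function of $z$. Hence for invariant functions, the notation $O(t^{-a})$ amounts to bounds on all derivatives in $r$ and in the quasi-charts of $Z^\circ$. These bounds are preserved by the two commuting operators
$$
P:=\tfrac12t^2\partial_t^2=\tfrac12(\partial_r^2-\partial_r),\qquad \Delta_Z:=\tr_{\omega_Z}\ddbZ .
$$
For an invariant function $F$ we have
\begin{equation}\label{eq:hessian}
\ddb F=F_{tt}\,i\partial t\wedge\db t+i\partial t\wedge\db_ZF_t+i\partial_ZF_t\wedge\db t+\ddbZ F-F_t\,\gamma .
\end{equation}
If $F=O(t^{-3/4})$, then the last term is $O(t^{-7/4})$, and $\tr_{\omega_0}\ddb F=PF+\Delta_ZF+O(t^{-7/4})$.

Since $\xi=O(t^{-3/4})$, expanding the logarithm in the definition of $u$ gives $u=\tr_{\omega_0}\xi+O(t^{-3/2})$. Set $\sigma:=\tr_{\omega_Z}\gamma$, which is $O(1)$ and independent of $t$. From \eqref{eq:xi} and \eqref{eq:average} we obtain
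\begin{equation}\label{eq:v}
(P+\Delta_Z-1)\,v=-\frac{2\sigma}{t}+O(t^{-3/2}).
\end{equation}

\subsection{The rescaled curvature form}
Define
$$
f:=\frac t2\,Pv,\qquad H:=\tr_{\omega_Z}(\gamma+\ddbZ f)=\sigma+\Delta_Zf .
$$
Both functions are $O(t^{1/4})$.

\begin{Lemma}\label{lm:positive}
On $[t_0,\infty)\times Z^\circ$ we have $\gamma+\ddbZ f\geq-Ct^{-1/2}\omega_Z$.
\end{Lemma}
\begin{proof}
Evaluate \eqref{eq:xi} on $\ee$. The form $\gamma$ does not contribute, so \eqref{eq:average} and \eqref{eq:hessian} give
$$
|\ee|^2_{\tomega}=|\ee|^2_{\omega_0}\cdot\big(1+Pv+O(t^{-7/4})\big).
$$
Here $|\ee|^2_{\omega_0}$ is a constant multiple of $t^{-2}$. Therefore
$$
\ddb\log|\ee|^2_{\tomega}=-2\ddb\log t+\ddb(Pv)+O(t^{-3/2}).
$$
By \eqref{eq:hessian}, the restriction of this form to the horizontal space is
$$
\frac{2\gamma}{t}+\ddbZ(Pv)+O(t^{-3/2})=\frac2t\big(\gamma+\ddbZ f\big)+O(t^{-3/2}).
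$$
The lemma now follows from the inequality in \eqref{eq:transfer}.
\end{proof}

\begin{Lemma}\label{lm:trace}
The function $H$ is bounded, and it satisfies
\begin{equation}\label{eq:H}
QH=O(e^{-r/2}),\qquad\text{where}\quad Q:=\tfrac12\partial_r^2-\tfrac32\partial_r+\Delta_Z .
\end{equation}
\end{Lemma}
\begin{proof}
Note that $P(t^{-1})=t^{-1}$. Applying $\frac12\Delta_ZP$ to \eqref{eq:v}, we get
$$
(P+\Delta_Z-1)\Big(\frac{\Delta_Zf}{t}\Big)=-\frac{\Delta_Z\sigma}{t}+O(t^{-3/2}).
$$
On the other hand $(P+\Delta_Z-1)(\sigma/t)=\Delta_Z\sigma/t$. Adding the two equations gives
$$
(P+\Delta_Z-1)(H/t)=O(t^{-3/2}).
$$
This is \eqref{eq:H}, because $t\,(P-1)(H/t)=\frac12t^2H_{tt}-tH_t=\frac12H_{rr}-\frac32H_r$.

To bound $H$, we use $Qe^{r}=-e^{r}$ and $Qe^{-r/2}=\frac78e^{-r/2}$. Choose $A>0$ with $|QH|\leq\frac78Ae^{-r/2}$, and $b>0$ with $b\,\Delta_Z\rho<t_0$. For $\varepsilon>0$, the functions
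$$
G=\pm H+Ae^{-r/2}-\varepsilon(e^r+b\rho)
$$
satisfy $QG>0$, so they have no interior maximum. They tend to $-\infty$ at infinity, since $|H|\leq Ce^{r/4}$. Their maximum is thus attained on $\{t=t_0\}$, where they are bounded above independently of $\varepsilon$. We conclude by letting $\varepsilon\to0$.
\end{proof}

\begin{Proposition}\label{prop:alpha}
There is a bounded measurable semipositive $(1,1)$-form $\alpha$ on $Z^\circ$ such that
\begin{itemize}
\item[(i)] $\int_{Z^\circ}\alpha\wedge\Xi=\int_{Z^\circ}\gamma\wedge\Xi$ for every bounded smooth closed $(2m-2)$-form $\Xi$ on $Z^\circ$, and
\item[(ii)] $\tr_{\omega_Z}\alpha=\mu$ almost everywhere.
\end{itemize}
\end{Proposition}
\begin{proof}
Let $\chi\geq0$ be a smooth function supported in $(1,2)$, with integral $1$. For $R$ large, put
$$
f_R=\frac1R\int f\,\chi(r/R)\,dr,\qquad H_R=\frac1R\int H\,\chi(r/R)\,dr,\qquad \alpha_R=\gamma+\ddb f_R .
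$$
These are defined on $Z^\circ$, and $\tr_{\omega_Z}\alpha_R=H_R$. Lemma~\ref{lm:positive} gives $\alpha_R\geq-Ce^{-R/2}\omega_Z$, and Lemma~\ref{lm:trace} shows that $H_R$ is bounded independently of $R$. Hence the forms $\alpha_R$ are uniformly bounded. Let $\alpha$ be a weak-$*$ limit in $L^\infty$ along a sequence $R\to\infty$. It is semipositive.

For fixed $R$, the function $f_R$ has bounded derivatives. So (i) holds for $\alpha_R$ by Lemma~\ref{lm:stokes}~a). It passes to the limit, because bounded forms on $Z^\circ$ are integrable.

Now multiply \eqref{eq:H} by $\chi(r/R)/R$ and integrate by parts in $r$. Since $H$ is bounded, we get $\sup|\Delta_ZH_R|\leq C/R$. The bounded function $\tr_{\omega_Z}\alpha$ is therefore harmonic in the sense of distributions. By Weyl's lemma and Lemma~\ref{lm:stokes}~b), it is almost everywhere equal to a constant. By (i) and Lemma~\ref{lm:stokes}~c), this constant is
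$$
m\,\frac{\int_{Z^\circ}\gamma\wedge\omega_Z^{m-1}}{\int_{Z^\circ}\omega_Z^m}=m\,\frac{\psi\cdot L^{m-1}}{L^m}=\mu,
$$
which proves (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{th:local}}
\begin{proof}
Consider the bounded form
$$
\Psi:=\mu\,\omega_Z^{m-1}-(m-1)\,\alpha\wedge\omega_Z^{m-2}.
$$
At almost every point we can write $\omega_Z=\sum_j\eta_j$ and $\alpha=\sum_j\alpha_j\eta_j$ in suitable coordinates, with $\eta_j=i\,dz_j\wedge d\bar z_j$, $\alpha_j\geq0$ and $\sum_j\alpha_j=\mu$. Then
$$
\Psi=(m-1)!\sum_j\alpha_j\bigwedge_{l\neq j}\eta_l ,
$$
so $\Psi$ is a positive $(m-1,m-1)$-form.

Let $s_E$ be a section defining $E$. Choose a smooth Hermitian metric on $\mathcal{O}(E)$, with curvature form $\Theta_E\in2\pi c_1(E)$, and put $\ell=\log|s_E|^2$. Let $\zeta$ be a smooth convex function on $\R$ which is constant on $(-\infty,-2]$ and equal to the identity on $[-1,\infty)$. For $j\geq1$, the form
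$$
\Theta_j:=\Theta_E+\ddb\big(j\,\zeta(\ell/j)\big)=\big(1-\zeta'(\ell/j)\big)\Theta_E+\frac1j\,\zeta''(\ell/j)\,i\partial\ell\wedge\db\ell
$$
is smooth and closed on $Z$, and it represents $2\pi c_1(E)$. The last term is semipositive. The term before it is uniformly bounded and supported in $\{\ell\leq-j\}$. It follows that
$$
\int_{Z^\circ}\Psi\wedge\Theta_j\geq-C\,\vol\{\ell\leq-j\},
$$
and the right hand side tends to $0$ as $j\to\infty$. On the other hand, Proposition~\ref{prop:alpha}~(i) and Lemma~\ref{lm:stokes}~c) give, for every $j$,
$$
\int_{Z^\circ}\Psi\wedge\Theta_j=(2\pi)^m\big(\mu\,L^{m-1}\cdot E-(m-1)\,\psi\cdot L^{m-2}\cdot E\big).
$$
This proves \eqref{eq:local}.
\end{proof}

\section{Slopes of the cotangent line in genus two}\label{sec:numbers}

Let $\psi_j$, $\lambda_j$ and $\kappa_1$ be the usual tautological classes on the stack $\Mbar_{g,n}$, with the Arbarello--Cornalba convention for $\kappa_1$, and let $\delta$ be the class of the boundary. We have $K=13\lambda_1+\sum_j\psi_j-2\delta$ and $\kappa_1=12\lambda_1+\sum_j\psi_j-\delta$ (see \cite[Ch.~XIII]{ACG}). The log canonical class is thus
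$$
L=K+\delta=\kappa_1+\lambda_1 .
$$
The slope of $\psi_1$ on $\Mbar_{2,n}$ with respect to $L$ is
$$
\mu_n:=(n+3)\,\frac{\psi_1\cdot L^{n+2}}{L^{n+3}}=\frac{\int_{\Mbar_{2,n}}\psi_1\,e^{\kappa_1+\lambda_1}}{\int_{\Mbar_{2,n}}e^{\kappa_1+\lambda_1}} .
$$

\begin{Proposition}\label{prop:numbers}
We have $\mu_7<1.46308$ and $\mu_6>1.46318$.
\end{Proposition}
\begin{proof}
In genus two, $\lambda_1^2=2\lambda_2$ and $\lambda_1^4=0$, so that
$$
e^{\lambda_1}=1+\lambda_1+\lambda_2+\tfrac13\lambda_1\lambda_2 .
$$
For a polynomial $\beta$ in the $\lambda$ classes, consider the generating series
$$
F_\beta=5760\sum_{n\geq0}\frac1{n!}\sum_{k_1,\dots,k_n\geq0}x_{k_1}\cdots x_{k_n}\int_{\Mbar_{2,n}}\beta\,\psi_1^{k_1}\cdots\psi_n^{k_n}.
$$
Let $y$ be the power series solution of $y=\sum_{k\geq0}x_ky^k/k!$ without constant term, and let $y_j=\partial^jy/\partial x_0^j$. The genus two Hodge potential of a point is known in closed form (see \cite{DLYZ}):
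\begin{equation}\label{eq:jets}
F_1=\frac{5y_4}{y_1^2}-\frac{21y_2y_3}{y_1^3}+\frac{16y_2^3}{y_1^4},\qquad
F_{\lambda_1}=\frac{12y_3}{y_1}-\frac{11y_2^2}{y_1^2},\qquad
F_{\lambda_2}=7y_2,\qquad F_{\lambda_1\lambda_2}=y_1^2 .
\end{equation}
Inserting $e^{\kappa_1}$ in all the integrals amounts to translating $x_k$ by $(-1)^k/(k-1)!$ for $k\geq2$ (see \cite{KMZ,MZ}). This remains true in the presence of $\beta$, since the $\lambda$ classes are compatible with the forgetful maps.

We therefore set $x_0=x$, $x_1=s$, and $x_k=(-1)^k/(k-1)!$ for $k\geq2$. Then $y=y(x,s)$ is determined by
$$
x+sy=\sum_{k\geq1}\frac{(-1)^{k-1}y^k}{k!\,(k-1)!},
$$
and it satisfies $\partial_sy=y\,\partial_xy$. The numbers we need are
\begin{align*}
V_n(\beta)&:=5760\int_{\Mbar_{2,n}}\beta\,e^{\kappa_1}=\partial_x^nF_\beta(0,0),\\
W_n(\beta)&:=5760\int_{\Mbar_{2,n}}\beta\,\psi_1e^{\kappa_1}=\partial_x^{n-1}\partial_sF_\beta(0,0).
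\end{align*}
Inverting the series gives $y(x,0)=\sum_{j\geq0}a_j\,x^{j+1}/(j!\,(j+1)!)$, where $a_0,\dots,a_{10}$ are
\begin{gather*}
1,\quad 1,\quad 5,\quad 61,\quad 1379,\quad 49946,\quad 2648967,\quad 193530835,\\
18634276859,\quad 2286742481794,\quad 348390662991293 .
\end{gather*}
These coefficients determine $V_n$ and $W_n$ for $n\leq7$. Substituting them in \eqref{eq:jets}, we obtain the following values, each rounded to one decimal place.
$$
\begin{array}{c|r|r|r|r}
\beta & V_6(\beta) & W_6(\beta) & V_7(\beta) & W_7(\beta)\\ \hline
1 & 2204085.1 & 3291840.3 & 29754330.8 & 44298821.4\\
\lambda_1 & 1487051.0 & 2133978.3 & 18966691.7 & 27252849.8\\
\lambda_2 & 268792.8 & 369241.9 & 3235117.5 & 4473341.3\\
\lambda_1\lambda_2/3 & 6243.1 & 8202.7 & 70966.5 & 94395.1\\ \hline
e^{\lambda_1} & 3966172.1 & 5803263.1 & 52027106.5 & 76119407.6
\end{array}
$$
Since $\mu_n=W_n(e^{\lambda_1})/V_n(e^{\lambda_1})$, we conclude that
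$$
\mu_6>\frac{5803263}{3966173}>1.46318\qquad\text{and}\qquad \mu_7<\frac{76119408}{52027106}<1.46308,
$$
as claimed.
\end{proof}

\begin{Remark}\label{rk:numbers}\hfill
\begin{itemize}
\item[a)] For $n=2,\dots,7$, the slopes $\mu_n$ are approximately
$$
1.45102,\quad 1.45862,\quad 1.46169,\quad 1.46288,\quad 1.46319,\quad 1.46307.
$$
The first decrease occurs at $n=7$, which accounts for the bound in Theorem~\ref{th:main}.
\item[b)] The table can be checked in a second way. On $\Mbar_{2,n}$ we have $\kappa_1=\sum_j\psi_j+\frac15\delta_{\rm irr}+\frac75\delta_1-\delta_{\rm rat}$. Here $\delta_1$ and $\delta_{\rm rat}$ are the sums of the boundary divisors whose components have genera $(1,1)$ and $(2,0)$ respectively. Integrating this relation against $\beta e^{\kappa_1}$ expresses $V_n(\beta)$ in terms of $W_n(\beta)$ and of integrals over smaller moduli spaces. Each row of the table satisfies the resulting identities for $n=6$ and $n=7$.
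\end{itemize}
\end{Remark}

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}
\begin{proof}
We first treat the case $(g,n)=(2,8)$. By \cite{BP}, there are a connected projective manifold $Z$ and a finite morphism $p:Z\to\Mbar_{2,7}$ which is \'etale over $\cM_{2,7}$, and which is given in adapted charts by raising the boundary coordinates to powers. The reduced preimage $B$ of the boundary has normal crossings, and $K_Z+B=p^*(\kappa_1+\lambda_1)$. The pullback $\omega_Z$ of $\omega_{2,7}$ is a K\"ahler--Einstein metric of Poincar\'e type on $Z\setminus B$.

Pull the universal curve $\Mbar_{2,8}\to\Mbar_{2,7}$ back to $Z$, and identify $Z$ with the section given by the first marked point. Let $X$ be an open neighborhood of this section which avoids the nodes of the fibers and the other sections. Then $X\to Z$ is a submersion, and the union $D$ of $Z$ with the preimage of $B$ is a normal crossing divisor. The map $X\to\Mbar_{2,8}$ restricts to an \'etale map $X\setminus D\to\cM_{2,8}$, and it is again given by powers of the boundary coordinates. Thus $\omega_{2,8}$ pulls back to a K\"ahler--Einstein metric on $X\setminus D$ which is of Poincar\'e type near $Z$. The conormal class of $Z$ in $X$ is $p^*\psi_1$.

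Let $E_0\subset\Mbar_{2,7}$ be the boundary divisor along which the sixth and seventh marked points collide. It is isomorphic to $\Mbar_{2,6}$, and the classes $\kappa_1$, $\lambda_1$ and $\psi_1$ restrict to the classes with the same names. Suppose that $\omega_{2,8}$ has nonpositive bisectional curvature. Applying Theorem~\ref{th:local} to $E=p^*E_0$ and using the projection formula, we get $\mu_6\leq\mu_7$. This contradicts Proposition~\ref{prop:numbers}. Hence there is a constant $c>0$ such that the bisectional curvature of $\omega_{2,8}$ takes a value larger than $c$.

Now let $g\geq2$ and $2g+n\geq12$. Cutting a surface of type $(g,n)$ along $g-2$ disjoint curves with connected complement gives a surface of type $(2,n')$, where $n'=n+2g-4\geq8$. If $n'>8$, we cut along one more curve, which bounds a disc containing $n'-7$ of the punctures. In both cases we obtain a component of type $(2,8)$. By Lemma~\ref{lm:inherit}, the bisectional curvature of $\omega_{g,n}$ takes a value larger than $c$.
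\end{proof}

\begin{thebibliography}{99}

\bibitem{ACG} E.~Arbarello, M.~Cornalba, P.~Griffiths, \emph{Geometry of algebraic curves, Vol.~II}, Grundlehren Math. Wiss. 268, Springer, 2011.

\bibitem{Au} H.~Auvray, \emph{Metrics of Poincar\'e type with constant scalar curvature: a topological constraint}, J. Lond. Math. Soc. 87 (2013).

\bibitem{Bl} J.~Bland, \emph{The Einstein--K\"ahler metric on $\{|z|^2+|w|^{2p}<1\}$}, Michigan Math. J. 33 (1986).

\bibitem{BP} M.~Boggi, M.~Pikaart, \emph{Galois covers of moduli of curves}, Compositio Math. 120 (2000).

\bibitem{BF} J.~Brock, B.~Farb, \emph{Curvature and rank of Teichm\"uller space}, Amer. J. Math. 128 (2006).

\bibitem{BLM} H.~Bursztyn, H.~Lima, E.~Meinrenken, \emph{Splitting theorems for Poisson and related structures}, J. Reine Angew. Math. 754 (2019).

\bibitem{CY} S.-Y.~Cheng, S.-T.~Yau, \emph{On the existence of a complete K\"ahler metric on noncompact complex manifolds and the regularity of Fefferman's equation}, Comm. Pure Appl. Math. 33 (1980).

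\bibitem{DLYZ} B.~Dubrovin, S.-Q.~Liu, D.~Yang, Y.~Zhang, \emph{Hodge integrals and tau-symmetric integrable hierarchies of Hamiltonian evolutionary PDEs}, Adv. Math. 293 (2016).

\bibitem{GH} H.~Guenancia, U.~Hamenst\"adt, \emph{K\"ahler--Einstein metrics of negative curvature}, preprint, 2025.

\bibitem{KMZ} R.~Kaufmann, Yu.~Manin, D.~Zagier, \emph{Higher Weil--Petersson volumes of moduli spaces of stable $n$-pointed curves}, Comm. Math. Phys. 181 (1996).

\bibitem{Ko} R.~Kobayashi, \emph{K\"ahler--Einstein metric on an open algebraic manifold}, Osaka J. Math. 21 (1984).

\bibitem{LSY1} K.~Liu, X.~Sun, S.-T.~Yau, \emph{Canonical metrics on the moduli space of Riemann surfaces I}, J. Differential Geom. 68 (2004).

\bibitem{LSY2} K.~Liu, X.~Sun, S.-T.~Yau, \emph{Canonical metrics on the moduli space of Riemann surfaces II}, J. Differential Geom. 69 (2005).

\bibitem{MZ} Yu.~Manin, P.~Zograf, \emph{Invertible cohomological field theories and Weil--Petersson volumes}, Ann. Inst. Fourier 50 (2000).

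\bibitem{Ma} H.~Masur, \emph{On a class of geodesics in Teichm\"uller space}, Ann. of Math. 102 (1975).

\bibitem{Mc} C.~McMullen, \emph{The moduli space of Riemann surfaces is K\"ahler hyperbolic}, Ann. of Math. 151 (2000).

\bibitem{MY} N.~Mok, S.-T.~Yau, \emph{Completeness of the K\"ahler--Einstein metric on bounded domains and the characterization of domains of holomorphy by curvature conditions}, Proc. Sympos. Pure Math. 39, Amer. Math. Soc., 1983.

\bibitem{Mu} D.~Mumford, \emph{Hirzebruch's proportionality theorem in the noncompact case}, Invent. Math. 42 (1977).

\bibitem{RZ} F.~Rochon, Z.~Zhang, \emph{Asymptotics of complete K\"ahler metrics of finite volume on quasiprojective manifolds}, Adv. Math. 231 (2012).

\bibitem{Sch} G.~Schumacher, \emph{Asymptotics of K\"ahler--Einstein metrics on quasi-projective manifolds and an extension theorem on holomorphic maps}, Math. Ann. 311 (1998).

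\bibitem{TY} G.~Tian, S.-T.~Yau, \emph{Existence of K\"ahler--Einstein metrics on complete K\"ahler manifolds and their applications to algebraic geometry}, in Mathematical aspects of string theory, World Scientific, 1987.

\bibitem{Tr} A.~Tromba, \emph{On a natural algebraic affine connection on the space of almost complex structures and the curvature of Teichm\"uller space with respect to its Weil--Petersson metric}, Manuscripta Math. 56 (1986).

\bibitem{Wa} Y.~Wang, \emph{On the $C^{2,\alpha}$ regularity of the complex Monge--Amp\`ere equations}, Math. Res. Lett. 19 (2012).

\bibitem{Wo} S.~Wolpert, \emph{Chern forms and the Riemann tensor for the moduli space of curves}, Invent. Math. 85 (1986).

\bibitem{Wu} D.~Wu, \emph{Higher canonical asymptotics of K\"ahler--Einstein metrics on quasi-projective manifolds}, Comm. Anal. Geom. 14 (2006).

\end{thebibliography}
\end{document}
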